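\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\stab}{\widetilde{\textup{Mod}}}
\newcommand{\shom}{\widetilde{\textup{Hom}}}
\newcommand{\thick}{\textup{Thick}_{\otimes}}
\newcommand{\locm}{\textup{Loc}_{\otimes}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\res}{{\downarrow}}
\newcommand{\ind}{{\uparrow}}
\newcommand{\hf}{\mathrm{H}_1\mathfrak{F}}
\newcommand{\fp}{\mathrm{FP}_{\infty}}
\newcommand{\N}{\mathbb{N}}

\title{A short computation of the Balmer spectrum for infinite groups}
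\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kendall's computation of the Balmer spectrum of dualisable objects in the stable module category, both for $\hf$ groups of type $\fp$ and for infinite free products of finite groups of $p$-rank one. The main tool is an elementary nilpotence lemma, which also yields the version of Quillen's theorem that the computation requires. We recover the accompanying results on the telescope conjecture, and remove a finiteness hypothesis on the free factors.
\end{abstract}

\maketitle

\section{Introduction}

The thick tensor ideals of a small tensor-triangulated category are encoded in a topological space, its Balmer spectrum \cite{Bal}. For the stable category of finitely generated modules over a finite group $G$, this space is $\Proj H^*(G,k)$, by the theorem of Benson, Carlson and Rickard \cite{BCR}.

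Stable module categories $\stab(kG)$ for infinite groups have been constructed by Benson \cite{Ben}, Mazza and Symonds \cite{MS}, and Kendall \cite{K1}. Their compact and dualisable objects need not coincide, so much of the general theory is unavailable. Kendall \cite{K} nevertheless computed the spectrum of the subcategory $\stab(kG)^d$ of dualisable objects for two classes of groups. Our purpose is to give a simpler proof of that theorem.

\begin{theorem}\label{main}(See Theorem~\ref{fpspec}, Theorem~\ref{freespec} and Proposition~\ref{three})
Fix a field $k$ of characteristic $p>0$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is an $\hf$ group of type $\fp$, then $\Spc(\stab(kG)^d)\cong\Proj H^*(G,k)$.
\item If $G$ is the free product of finite groups $H_n$, $n\in\N$, each of $p$-rank one, then $\Spc(\stab(kG)^d)$ is homeomorphic to the Stone--\v{C}ech compactification $\beta\N$.
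\end{enumerate}
\end{theorem}

In \cite{K} the groups $H_n$ are required to come from a finite list, so (ii) is slightly stronger than the original statement.

The proof of (i) in \cite{K}, which is the only one we know of, identifies a lattice of ideals with a limit over the elementary abelian subgroups. It does so using the classification of localising tensor ideals in \cite{K2}, which rests on the stratification theorem of Benson, Iyengar and Krause \cite{BIK}. It then applies Stone duality and compares colimits of spectral and topological spaces. Its key external input is Henn's extension \cite{Henn} of Quillen's theorem \cite{Q} to these groups.

None of these results is needed here. From representation theory we use the basic properties of the stable category, Chouinard's theorem, and the theory of support varieties for finitely generated modules over an elementary abelian group, including the theorem of \cite{BCR} for such groups. The rest comes from one observation, Lemma~\ref{nil}, about the tensor powers of a morphism $\eta\colon k\to D$. It is important that $D$ need not be dualisable.
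\begin{itemize}
\item When $D$ is the cone of the evaluation map $X^*\otimes X\to k$, the lemma shows that membership of thick ideals is detected on elementary abelian subgroups.
\item When $D$ is the cone of the augmentation of an infinite permutation module, the lemma makes $k$ a stable retract of the chains on a finite join. Quillen's theorem for $G$ then follows from the Mayer--Vietoris sequence.
\end{itemize}
A reader who grants Henn's theorem, as in \cite{K}, can skip Section~\ref{quillensec}. The whole proof of (i) is then Lemma~\ref{nil}, Proposition~\ref{detect} and the two paragraphs proving Theorem~\ref{fpspec}.

For (ii), we use Jordan blocks to show that every principal thick ideal is generated by a summand of the unit. The prime ideals can then be read off as ultrafilters. The other results of \cite{K} on these two classes of groups which we recover are as follows.

\begin{theorem}(See Theorem~\ref{tel} and Corollary~\ref{notel})
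The telescope conjecture holds for the groups in Theorem~\ref{main}(i) and fails for those in Theorem~\ref{main}(ii). For a countably infinite free product of cyclic groups of order $p$, the stable category is not stratified by the spectrum of its dualisable objects.
\end{theorem}

Several ideas below have a history. Homotopy colimits are a standard way to prove nilpotence, and passing from nilpotence to thick ideals goes back to Hopkins \cite{Hop} and Thomason \cite{Tho}; Kendall uses Balmer's form of that argument \cite{BalSurj} to prove a statement equivalent to our Proposition~\ref{detect}. As in \cite{BCR,K}, closed sets are realised by Carlson's modules. That building $k$ from induced modules implies Quillen's theorem is known for finite groups from work of Carlson \cite{Car} and of Mathew, Naumann and Noel \cite{MNN}. Our argument with joins is an elementary substitute for the descent spectral sequence of \cite{MNN}, and the use of $p$-th powers and of completion is taken from Quillen \cite{Q}. For recent work on descent for infinite groups, see \cite{CG,GP}.

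\section{Background on tensor triangular geometry}

Let $\mathcal K$ be an essentially small tensor-triangulated category with unit $\mathbf 1$. The space $\Spc(\mathcal K)$ consists of the prime thick tensor ideals, and the sets $\{\mathcal P\mid X\notin\mathcal P\}$ form a basis of closed subsets. A \emph{support datum} assigns to each object $X$ a closed subset $\sigma(X)$ of a space $V$, in such a way that
\begin{gather*}
\sigma(0)=\emptyset,\qquad \sigma(\mathbf 1)=V,\qquad \sigma(\Sigma X)=\sigma(X),\\
\sigma(X\oplus Y)=\sigma(X)\cup\sigma(Y),\qquad \sigma(X\otimes Y)=\sigma(X)\cap\sigma(Y),
\end{gather*}
and $\sigma(Y)\subseteq\sigma(X)\cup\sigma(Z)$ for each triangle $X\to Y\to Z\to\Sigma X$. For a class of objects $\mathcal J$, we write $\sigma(\mathcal J)$ for the union of their supports.

\begin{theorem}[Balmer]\label{recog}
Let $V$ be a noetherian space in which each irreducible closed subset has a unique generic point, and let $\sigma$ be a support datum with values in $V$. Assume that
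\begin{enumerate}[label=(\alph*)]
\item every closed subset of $V$ has the form $\sigma(X)$;
\item $\sigma(Y)\subseteq\sigma(X)$ implies $Y\in\thick(X)$.
\end{enumerate}
Then $\mathcal J\mapsto\sigma(\mathcal J)$ is a bijection from thick tensor ideals to specialisation closed subsets of $V$, and $\Spc(\mathcal K)\cong V$.
\end{theorem}

\begin{proof}
If $\sigma(Y)\subseteq\sigma(\mathcal J)$, then the finitely many generic points of $\sigma(Y)$ lie in the support of a single direct sum of objects of $\mathcal J$. Thus $\mathcal J=\{Y\mid\sigma(Y)\subseteq\sigma(\mathcal J)\}$ by (b). In particular all ideals are radical and the map is injective. It is surjective by (a). By \cite[Theorem~5.2]{Bal}, a support datum inducing such a bijection identifies $V$ with $\Spc(\mathcal K)$.
\end{proof}

In a closed tensor-triangulated category with coproducts, the dualisable objects form a thick subcategory closed under tensor products \cite[Appendix~A]{HPS}. We always form $\thick$ inside this subcategory, and form the localising tensor ideal $\locm$ in the whole category. We use three standard facts about compact objects \cite{Nee}. A homotopy colimit of a sequence is taken to a colimit by $\operatorname{Hom}(Y,-)$ when $Y$ is compact. In a compactly generated category, the localising subcategory generated by a set $\mathcal C$ of compact objects is the kernel of a localisation functor. Finally, every compact object of that subcategory lies in the thick subcategory generated by finitely many members of $\mathcal C$.

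A localising tensor ideal $\mathcal S$ is \emph{smashing} if it is the kernel of a localisation functor of the form $L\otimes-$. There is then a triangle
\begin{equation}\label{idem}
\Gamma\to\mathbf 1\to L\to\Sigma\Gamma\qquad\text{with }\Gamma\otimes L=0,
\end{equation}
and $\mathcal S=\ker(L\otimes-)=\locm(\Gamma)$. Conversely, in a rigidly-compactly generated category, every such triangle arises from a smashing ideal \cite[Theorem~3.5]{BF}. Following \cite{K}, the \emph{telescope conjecture} is the assertion that $\mathcal J\mapsto\locm(\mathcal J)$ is a bijection from thick tensor ideals of dualisable objects to smashing ideals.

\section{The stable module category}

From now on $k$ is a field of characteristic $p>0$, and $G$ is an $\hf$ group. That is, $G$ acts cellularly, with finite stabilisers, on a contractible complex of some finite dimension $d$. For finite groups we take $d=0$. The letter $E$ ranges over the finite elementary abelian $p$-subgroups of $G$, including the trivial one. These are the objects of the Quillen category $\mathcal A(G)$, whose morphisms are the homomorphisms $E'\to E$ given by conjugation in $G$.

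For such groups the stable category of \cite{K1} agrees with that of \cite{MS}, and is the Verdier quotient
\[
\stab(kG)=D^b(\operatorname{Mod}kG)/K^b(\operatorname{Proj}kG).
\]
We write $\shom_{kG}$ for its morphisms, and recall its basic properties from \cite{MS,K1}.
\begin{enumerate}[label=(S\arabic*)]
\item It is a closed tensor-triangulated category under $\otimes_k$. Each object is isomorphic to a module, and coproducts are direct sums. For finite $G$ it is the usual stable category, whose dualisable objects are the finitely generated modules.
\item Restriction $\res$ is an exact tensor functor preserving coproducts. Induction $\ind$ is its left adjoint, and the Mackey and projection formulae hold.
\item\label{ext} The map $\operatorname{Ext}^n_{kG}(M,N)\to\shom_{kG}(M,\Sigma^nN)$ is bijective for $n>d$.
\item\label{cons} An object $M$ is zero if $M\res_E$ is zero for every $E$.
\end{enumerate}
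The last two properties come from tensoring $M$ with the cellular chain complex, which resolves $M$ by sums of modules induced from finite subgroups. This gives $\operatorname{Ext}^n_{kG}(M,P)=0$ for $P$ projective and $n>d$, whence \ref{ext}. It also reduces \ref{cons} to finite groups, where it is Chouinard's theorem \cite{Cho}.

The group $G$ is of type $\fp$ if $k$ has a resolution by finitely generated projective $kG$-modules. The next lemma is well known.

\begin{lemma}\label{compact}
The modules $k\ind_E^G$ are compact generators. If $G$ is of type $\fp$, then every dualisable object is compact.
\end{lemma}

\begin{proof}
The first claim follows from adjunction and \ref{cons}, because $k$ is a compact generator of $\stab(kE)$. For the second, fix $n>d$. Every object has the form $\Sigma^nN$ for a module $N$, and $H^n(G,-)$ preserves direct sums, so $k$ is compact by \ref{ext}. For dualisable $X$ we have $\shom_{kG}(X,-)\cong\shom_{kG}(k,X^*\otimes-)$.
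\end{proof}

\subsection{Support}
Put $V_E=\Proj H^*(E,k)$. For a finitely generated $kE$-module $M$, let $\Supp_E(M)\subseteq V_E$ be the closed set defined by the annihilator of $\operatorname{Ext}^*_{kE}(M,M)$. We quote the following classical results; see \cite[Chapter~5]{BenBook} and \cite{BCR}, and \cite{CI} for a proof of the classification over any field which uses only finitely generated modules.

\begin{theorem}\label{bcr}
The assignment $\Supp_E$ is a support datum on $\stab(kE)^d$ satisfying (a) and (b) of Theorem~\ref{recog}. For a homogeneous class $\zeta\colon k\to\Sigma^mk$ of positive degree, $\Supp_E(\cone\zeta)$ is the zero locus $V(\zeta)$. For an injective homomorphism $E'\to E$, the set $\Supp_{E'}(M\res_{E'})$ is the preimage of $\Supp_E(M)$ under $V_{E'}\to V_E$.
\end{theorem}

\subsection{Nilpotence}
Given any morphism $\eta\colon k\to D$ in $\stab(kG)$, put
\[
L_\eta=\operatorname{hocolim}\bigl(k\xrightarrow{\ \eta\ }D\xrightarrow{D\otimes\eta}D^{\otimes2}\xrightarrow{D^{\otimes2}\otimes\eta}\cdots\bigr).
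\]
Homotopy colimits commute with restriction and with tensor products.

\begin{lemma}\label{nil}
\begin{enumerate}[label=(\roman*)]
\item If $Z\otimes\eta=0$, then $Z\otimes L_\eta=0$.
\item If $Y$ is compact and $(Y\otimes L_\eta)\res_E=0$ for all $E$, then $Y\otimes\eta^{\otimes n}=0$ for large $n$.
\item If $k$ is compact and $\eta\res_E=0$ for all $E$, then $\eta^{\otimes n}=0$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $Z\otimes L_\eta$ is a homotopy colimit of zero maps. In (ii), $Y\otimes L_\eta=0$ by \ref{cons}, so $\operatorname{colim}_n\shom_{kG}(Y,Y\otimes D^{\otimes n})=0$. The identity of $Y$ must therefore vanish at a finite stage. For (iii), apply (i) over each $E$ with $Z=k$, and then (ii) with $Y=k$.
\end{proof}

\begin{proposition}\label{detect}
Let $G$ be of type $\fp$, and let $X$ and $Y$ be dualisable. If $Y\res_E\in\thick(X\res_E)$ for all $E$, then $Y\in\thick(X)$.
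\end{proposition}

\begin{proof}
Complete the evaluation map to a triangle $X^*\otimes X\to k\xrightarrow{\eta}D$. After tensoring with $X$ the evaluation map has a section, so $X\otimes\eta=0$ and $X\otimes L_\eta=0$. The objects annihilated by $L_\eta\res_E$ form a thick tensor ideal, which contains $X\res_E$ and hence $Y\res_E$. As $Y$ is compact, $Y\otimes\eta^{\otimes n}=0$ for some $n$.

It follows that $Y$ is a summand of $Y\otimes F$, where $F$ is the fibre of $\eta^{\otimes n}$. By the octahedral axiom, $F$ is an iterated extension of the objects $D^{\otimes i}\otimes X^*\otimes X$ for $0\le i<n$, all of which lie in $\thick(X)$.
\end{proof}

\section{Infinite free products of finite groups}

Let $G$ be the free product of finite groups $H_n$, $n\in\N$, of $p$-rank one. The following decomposition is due to G\'omez \cite[Theorem~3.3]{Gom}. We include a direct proof.

\begin{lemma}\label{product}
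Restriction is a tensor-triangulated equivalence $\stab(kG)\to\prod_n\stab(kH_n)$.
\end{lemma}

\begin{proof}
The left adjoint is $(N_n)\mapsto\bigoplus_nN_n\ind^G$. The unit is invertible by the Mackey formula, since $H_n\cap gH_mg^{-1}$ is trivial unless $m=n$ and $g\in H_n$. The Bass--Serre tree gives an exact sequence
\[
0\to F_1\to F_0\oplus\bigoplus_nk\ind_{H_n}^G\to k\to0
\]
with $F_0$ and $F_1$ free. Tensoring it with a module $M$ shows that the counit at $M$ is invertible.
\end{proof}

Dualisable objects for $G$ are therefore sequences $X=(X_n)$ of finitely generated $kH_n$-modules, and triangles are formed componentwise.

For a dualisable object $M$, let $\langle M\rangle_0$ consist of the summands of objects $M\otimes Z$ with $Z$ dualisable. Let $\langle M\rangle_{i+1}$ consist of the summands of cones of morphisms in $\langle M\rangle_i$. These classes increase with $i$, and their union is $\thick(M)$.

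\begin{lemma}\label{bound}
For each finite group $H$ of $p$-rank one there is a number $c(H)$ such that $k\in\langle M\rangle_{c(H)}$ for all finitely generated non-projective $kH$-modules $M$.
\end{lemma}

\begin{proof}
Choose a subgroup $C$ of order $p$. Every non-trivial elementary abelian $p$-subgroup is conjugate to $C$, and $k$ is a summand of $k\ind_C^H\res_C$. By Proposition~\ref{detect}, we can choose $c(H)$ with $k\in\langle k\ind_C^H\rangle_{c(H)}$. It is now enough to show that $k\ind_C^H\in\langle M\rangle_0$.

By \ref{cons}, $M\res_C$ is not projective, so it has a Jordan block $J$ with $0<\dim J<p$ as a summand. The composite $k\to J\otimes J^*\to k$ is multiplication by $\dim J$, so $k$ is a summand of $M\res_C\otimes J^*$. Inducing, we find that $k\ind_C^H$ is a summand of $M\otimes J^*\ind_C^H$.
\end{proof}

\begin{theorem}\label{freespec}
Suppose the numbers $c(H_n)$ are bounded, as happens when the $H_n$ come from a finite list. Then $\Spc(\stab(kG)^d)\cong\beta\N$.
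\end{theorem}

\begin{proof}
Let $c$ be a bound. For a dualisable $X$, put $s(X)=\{n\mid X_n\not\cong0\}$. For $S\subseteq\N$, let $e_S$ have component $k$ at each $n\in S$ and $0$ elsewhere. Then $X\cong X\otimes e_{s(X)}$, while Lemma~\ref{bound}, applied in all components at once, gives $e_{s(X)}\in\langle X\rangle_c$. Thus
\[
\thick(X)=\thick(e_{s(X)}).
\]
Consequently the thick tensor ideals are exactly the classes $\{X\mid s(X)\in I\}$, where $I$ is an ideal of the Boolean algebra of subsets of $\N$.

If $X_n\not\cong0$, then $k\in\thick(X_n)$ and so $Y_n\in\thick(X_n\otimes Y_n)$. Hence $s(X\otimes Y)=s(X)\cap s(Y)$. The ideal attached to $I$ is therefore prime exactly when the complement of $I$ is an ultrafilter. Under this bijection, the basic closed set attached to $X$ becomes the set of ultrafilters containing $s(X)$. These are the basic closed sets of $\beta\N$.
\end{proof}

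This proves the statement of \cite{K}. To remove the finite list, we show that the hypothesis always holds. Bounds of this kind are studied in general by Benson and Carlson \cite{BC}.

\begin{proposition}\label{three}
In Lemma~\ref{bound} one may take $c(H)=3$.
\end{proposition}

\begin{proof}
A Sylow $p$-subgroup $P\geq C$ is cyclic or generalised quaternion \cite[VI.9]{Bro}. Let $Z=P$ in the first case, and let $Z$ be cyclic of index two in the second. Write $kZ=k[t]/(t^N)$, so that $k\ind_C^Z=k[t]/(t^i)$ with $i=N/p$. The cone of multiplication by $t$ on this module has generators $a,b$ and relations $t^Na=t^ib=0$, $tb=t^{N-i}a$. Replacing $b$ by $b-t^{N-i-1}a$ identifies it with $k[t]/(t^{N-1})\oplus k$. So $k\ind_Z^P$ is a summand of the cone of an endomorphism of $k\ind_C^P$.

In the quaternion case, $k\ind_Z^P$ is a shift of the cone of a class $x\in H^1(P,k)$ which vanishes on $Z$. The space $H^4(P,k)$ is spanned by the periodicity class, which does not vanish on $Z$, so $x^4=0$. By the octahedral axiom, two further cones produce $\cone(x^2)$ and then $\cone(x^4)$, which has a shift of $k$ as a summand.

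In both cases, induce this construction to $H$. Since $k$ is a summand of $k\ind_P^H$, we get $k\in\langle k\ind_C^H\rangle_3$.
\end{proof}

\begin{corollary}\label{notel}
The telescope conjecture fails for $G$. If every $H_n$ has order $p$, then $\stab(kG)$ is not stratified by $\Spc(\stab(kG)^d)$. Indeed, there is no bijection between subsets of the spectrum and localising subcategories closed under tensoring with dualisable objects.
\end{corollary}

\begin{proof}
The objects $X$ with $s(X)$ finite form a proper thick tensor ideal. It generates the same localising ideal as $k$, because $k\cong\bigoplus_ne_{\{n\}}$.

Now let every $H_n$ have order $p$. Each $kH_n$-module is a sum of Jordan blocks, and each non-projective block generates $\stab(kH_n)^d$ as a thick tensor ideal. A subcategory as in the statement is therefore determined by the objects $e_{\{n\}}$ that it contains. There are at most $2^{\aleph_0}$ of these subcategories, whereas $\beta\N$ already has $2^{2^{\aleph_0}}$ points.
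\end{proof}

\section{$\hf$ groups of type $\fp$}

Now let $G$ be an $\hf$ group of type $\fp$, and put $V_G=\Proj H^*(G,k)$. We need the following consequence of Henn's theorem \cite[Appendix]{Henn}. We prove it independently in Section~\ref{quillensec}.

\begin{theorem}\label{quillen}
The space $V_G$ is noetherian. Restriction defines closed maps $r_E\colon V_E\to V_G$, and these induce a homeomorphism $\operatorname{colim}_{E\in\mathcal A(G)}V_E\to V_G$.
\end{theorem}

Call a family of subsets $W_E\subseteq V_E$ \emph{compatible} if $W_{E'}$ is the preimage of $W_E$ for every morphism $E'\to E$ of $\mathcal A(G)$. By the theorem, each compatible family has the form $(r_E^{-1}W)$ for a unique $W\subseteq V_G$, and $W$ is closed if all the $W_E$ are closed.

\begin{theorem}\label{fpspec}
There is a homeomorphism $\Spc(\stab(kG)^d)\cong\Proj H^*(G,k)$.
\end{theorem}

\begin{proof}
The category $\stab(kG)^d$ is essentially small by Lemma~\ref{compact}. For dualisable $X$, the closed sets $\Supp_E(X\res_E)$ are compatible by Theorem~\ref{bcr}. Let $\Supp_G(X)\subseteq V_G$ be the closed set with
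\[
r_E^{-1}\Supp_G(X)=\Supp_E(X\res_E)\qquad\text{for all }E.
\]
This is a support datum, since the axioms can be checked after applying each $r_E^{-1}$.

We verify the hypotheses of Theorem~\ref{recog}. As $V_G$ is noetherian, each closed subset has the form $V(\zeta_1)\cap\dots\cap V(\zeta_n)$ with the $\zeta_i$ homogeneous of positive degree. Since $r_E^{-1}V(\zeta)=V(\zeta\res_E)$, this is the support of $\cone\zeta_1\otimes\dots\otimes\cone\zeta_n$, which proves (a). If $\Supp_G(Y)\subseteq\Supp_G(X)$, then $Y\res_E\in\thick(X\res_E)$ for all $E$ by Theorem~\ref{bcr}. So $Y\in\thick(X)$ by Proposition~\ref{detect}, which proves (b).
\end{proof}

\subsection{Quillen's theorem}\label{quillensec}
Let $R$ and $R_E$ be the even-degree parts of $H^*(G,k)$ and $H^*(E,k)$. These are commutative rings with the same projective spectra as the full cohomology rings. Let $A$ be the graded ring $\lim_{\mathcal A(G)}R_E$. For $\lambda\in\operatorname{Hom}(E,\mathbb F_p)$, we write $\beta\lambda\in H^2(E,k)$ for its Bockstein. The Bocksteins of a basis generate a polynomial ring, over which $R_E$ is a finite module.

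We begin with a finiteness property, known from \cite{Ben,Henn}.

\begin{lemma}\label{finite}
The subgroups $E$ fall into finitely many conjugacy classes.
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}, $k$ lies in the thick subcategory generated by finitely many modules $k\ind_{E_i}^G$. Suppose some $E\neq1$ is not conjugate into any $E_i$. Then each $k\ind_{E_i}^G\res_E$ is a sum of modules $k\ind_F^E$ with $F<E$ proper. The class $e=\prod_{\lambda\neq0}\beta\lambda$ vanishes on every such $F$, so $k\ind_F^E\otimes e=0$ by the projection formula. By Lemma~\ref{nil}(i), $L_e$ annihilates each $k\ind_{E_i}^G\res_E$, and hence annihilates $k$. Then $e$ is nilpotent by Lemma~\ref{nil}(ii). But $e$ is a non-zero element of a polynomial ring.
\end{proof}

\begin{proposition}\label{fiso}
Each homogeneous element in the kernel of $R\to A$ is nilpotent. Each homogeneous $z\in A$ has a power $z^{p^j}$ in the image.
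\end{proposition}

\begin{proof}
Both rings are $k$ in degree zero, so we only consider positive degrees. The first claim is Lemma~\ref{nil}(iii) together with \ref{ext}. Fix $z=(z_E)\in A$ of degree $m>0$. Let $S=\coprod_EG/E$, and let $S_n$ be the $n$-fold join of this discrete $G$-set. We lift a power of $z$ to the Borel cohomology of $S_n$, and then pass from $S_n$ to $G$.

\smallskip
\emph{Step 1. For each $n\geq1$ there is a class $y_n\in H_G^*(S_n;k)$ whose image in $H_E^*(S_n;k)$ is the pullback of $z_E^{q}$ for every $E$, where $q=p^{n-1}$.}

Take $y_1=(z_E)\in H^m_G(S;k)=\prod_EH^m(E,k)$. On the $E$-orbit of a coset $gE'$, both $y_1$ and $z_E$ restrict to $z_{E\cap gE'g^{-1}}$, because $z\in A$. So $y_1$ has the required property.

Suppose we have $y_n$. The join $S_{n+1}=S_n*S$ is covered by two invariant open sets, equivariantly homotopy equivalent to $S_n$ and $S$, whose intersection is equivalent to $S_n\times S$. The classes $y_n$ and $y_1^q$ have the same image $(z_E^q)$ in
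\[
H_G^{mq}(S_n\times S;k)=\prod_EH_E^{mq}(S_n;k).
\]
By the Mayer--Vietoris sequence, they extend to a class $y\in H_G^{mq}(S_{n+1};k)$. For each $E$, the difference $u=y-z_E^q\in H_E^{mq}(S_{n+1};k)$ vanishes on both open sets, so $u^2=0$. Therefore $y^p-z_E^{pq}=u^p=0$, and we take $y_{n+1}=y^p$.

\smallskip
\emph{Step 2. For large $n$, the augmentation $\varepsilon\colon C_*(S_n;k)\to k$ has a section in $\stab(kG)$.}

Let $D$ be the two-term complex $kS\to k$, with $k$ in degree zero, and let $\eta\colon k\to D$ be the inclusion. Then $D^{\otimes n}$ is the shifted augmented chain complex of $S_n$, so there is a triangle
\[
C_*(S_n;k)\xrightarrow{\ \varepsilon\ }k\xrightarrow{\eta^{\otimes n}}D^{\otimes n}\to\Sigma C_*(S_n;k).
\]
Each $E$ fixes a point of $S$, so $\eta\res_E=0$. By Lemma~\ref{nil}(iii), $\eta^{\otimes n}=0$ for large $n$, and $\varepsilon$ has a section $s$.

\smallskip
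Choose such an $n$ with $mq>d$, and regard $y_n$ as a morphism $C_*(S_n;k)\to\Sigma^{mq}k$ in the derived category. By \ref{ext}, the stable morphism $y_n\circ s$ comes from a class in $H^{mq}(G,k)$. Its restriction to $E$ is $z_E^q\circ(\varepsilon\circ s)\res_E=z_E^q$. By \ref{ext} for $E$, this equality holds in $H^{mq}(E,k)$, so the class maps to $z^q$.
\end{proof}

What remains is commutative algebra, for which we follow Quillen \cite{Q}.

\begin{proof}[Proof of Theorem~\ref{quillen}]
By Proposition~\ref{fiso}, $\Proj A\to\Proj R$ is a homeomorphism, with inverse $\mathfrak p\mapsto\sqrt{\mathfrak pA}$. So we may replace $R$ by $A$. By Lemma~\ref{finite}, we may replace $\mathcal A(G)$ by a finite skeleton.

Let $p^r$ be the largest order of a subgroup $E$. The monic polynomials
\[
\prod_{\lambda\in\operatorname{Hom}(E,\mathbb F_p)}(t-\beta\lambda)^{p^r/|E|}\in R_E[t]
\]
have degree $p^r$ and are compatible with restriction, since a character of $E'\le E$ has $[E:E']$ extensions to $E$. Their coefficients generate a finitely generated subalgebra of $A$, over which each $\beta\lambda$ is integral. So $\prod_ER_E$ is finite over that subalgebra. Hence $A$ is noetherian, and $A\subseteq\prod_ER_E$ is a finite extension of graded rings. In such an extension the primes lying over points of $\Proj A$ are exactly the points of $\coprod_EV_E$. Thus $\coprod_EV_E\to\Proj A$ is a closed surjection.

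It remains to show that the primes over a given $\mathfrak p\in\Proj A$ define only one point of $\operatorname{colim}V_E$. Let $\widehat A$ be the completion of $A_{\mathfrak p}$. It is flat over $A$ and the limit is finite, so
\[
\widehat A=\lim_E\,(R_E\otimes_A\widehat A).
\]
Each $R_E\otimes_A\widehat A$ is a product of local rings, one for each prime of $R_E$ over $\mathfrak p$. Fix a point of the colimit lying over $\mathfrak p$, and for each $E$ add up the idempotents of the primes which represent that point. These sums are compatible, so they define a non-zero idempotent of the local ring $\widehat A$. This idempotent is $1$, so every prime over $\mathfrak p$ represents the chosen point.
\end{proof}

\subsection{The telescope conjecture}
This is the only place where we need \cite{BIK}. We use the telescope conjecture for elementary abelian groups \cite[Theorem~11.12]{BIK}: every smashing ideal of $\stab(kE)$ is generated by the finitely generated modules that it contains. We also use the elementary fact that if two classes of objects generate the same localising tensor ideal, then so do their restrictions to a subgroup.

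\begin{theorem}\label{tel}
The telescope conjecture holds for every $\hf$ group $G$ of type $\fp$.
\end{theorem}

\begin{proof}
Let $\mathcal J$ be a thick tensor ideal of dualisable objects. As a localising subcategory, $\locm(\mathcal J)$ is generated by the compact objects $X\otimes k\ind_E^G$ with $X\in\mathcal J$. It is therefore the kernel of a localisation functor, and its right orthogonal is the tensor ideal $\{Z\mid X^*\otimes Z=0\text{ for all }X\in\mathcal J\}$. Tensoring the localisation triangle $\Gamma_{\mathcal J}\to k\to L_{\mathcal J}$ with any object thus gives the localisation triangle of that object. So $\locm(\mathcal J)$ is smashing.

If $Y\in\locm(\mathcal J)$ is dualisable, then $Y\res_E\in\thick(\mathcal J\res_E)$ for each $E$, by compactness. Hence $\Supp_G(Y)\subseteq\Supp_G(\mathcal J)$, and $Y\in\mathcal J$. This proves injectivity.

Now let $\mathcal S$ be smashing, with triangle $\Gamma\to k\to L$ as in \eqref{idem}. The restricted triangle shows that $\locm(\Gamma\res_E)$ is smashing, so it is generated by its ideal $\mathcal J_E$ of dualisable objects. For a morphism $E'\to E$ we get $\locm(\mathcal J_{E'})=\locm(\mathcal J_E\res_{E'})$, and so $\mathcal J_{E'}=\thick(\mathcal J_E\res_{E'})$ by compactness. The sets $\Supp_E(\mathcal J_E)$ are therefore compatible, say equal to $r_E^{-1}W$. They are unions of closed sets and the maps $r_E$ are closed, so $W$ is specialisation closed.

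Let $\mathcal J$ be the thick tensor ideal with support $W$. Comparing supports gives $\thick(\mathcal J\res_E)=\mathcal J_E$, so $\locm(\Gamma_{\mathcal J}\res_E)=\locm(\Gamma\res_E)$. It follows that $\Gamma_{\mathcal J}\otimes L$ and $\Gamma\otimes L_{\mathcal J}$ vanish on every $E$, and so are zero by \ref{cons}. Thus $\Gamma_{\mathcal J}\in\mathcal S$ and $\Gamma\in\locm(\mathcal J)$, which gives $\mathcal S=\locm(\mathcal J)$.
\end{proof}

\end{document}
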